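# Exact Phase Boundaries of the Cavity-Mediated Gas-Liquid Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the thermodynamic limit of a binary Bose-Einstein condensate with cavity-assisted Raman coupling, minimizing the extended Gross-Pitaevskii energy over all spatial configurations. We obtain the exact Zeeman field below which superradiance needs no pumping threshold. For the $^{39}$K parameters of Zhang, Li and Yi it is at least $1.75E_0$, compared with their $1.14E_0$, where $E_0$ is the interaction energy scale of the gas. At this field the threshold jumps from zero to a finite value. When the liquid is much denser than the gas, the problem reduces to one explicit self-consistency equation. In a box, we derive a necessary and sufficient condition for the liquid to appear continuously, and find three tricritical points for the same parameters. In a harmonic trap, we obtain a tricritical point in closed form and show that, for these parameters, the cavity field has no jump below the critical Zeeman field. At weak pumping the cavity amplitude measures the liquid fraction.

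*Introduction.—* Quantum fluctuations can arrest the collapse of an attractive Bose mixture and produce a self-bound liquid [1,2]. This liquid can coexist with a gas at zero temperature. He, Li, Yi and Yu established such coexistence for fixed spin populations [3], and Gu and Cui did so for a fixed Rabi coupling and detuning [4]. Zhang, Li and Yi then proposed generating the coupling with a cavity, so that the emitted field reports on the transition [5]. They predicted thresholdless superradiance below a critical Zeeman field, a jump of the cavity field when the liquid forms, and a cavity field linear in the pump in the liquid. Their analytical results compare a pure gas with a pure liquid, and their trapped results are numerical, for one atom number. The phase diagram of a large system, whose atoms can divide between the two phases, has remained undetermined.

In this work, we determine it. Allowing the atoms to divide raises the critical field and changes the order of the transition. Transferring atoms to the liquid lowers the chemical potential of the gas, which opposes further transfer. It also strengthens the cavity field, which favors further transfer. The first effect wins at weak pumping, and a tricritical point occurs where the two balance. We first find the critical field for any liquid-to-gas density ratio satisfying an explicit inequality. We then solve the limit of a large density ratio. The direct transition of Ref. [5] survives only in a range of parameters that we identify.

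*Model.—* We use the setup of Ref. [5], with Zeeman splitting $h=2m_z>0$ and pumping strength $\eta$. The cavity has loss rate $\kappa$, detuning $\Delta_c$, and dispersive shift $\xi_c$ per atom. Its stationary amplitude is $\alpha=-\eta S/(\omega_c-i\kappa)$, where $\omega_c=\xi_cN-\Delta_c>0$ and $S=2\,\mathrm{Re}\int\Psi_\uparrow^*\Psi_\downarrow$. The stationary atomic equations are the Euler-Lagrange equations of

$$
E=\int\Big[\frac{\hbar^2}{2m}\sum_{i=\uparrow,\downarrow}|\nabla\Psi_i|^2+V\rho+hn_\uparrow+f(n_\uparrow,n_\downarrow)\Big]-\frac{\Lambda S^2}{4N}. \tag{1}
$$

Here $n_i=|\Psi_i|^2$, $\rho=n_\uparrow+n_\downarrow$, $\int\rho=N$, and $\Lambda=4N\eta^2\omega_c/(\omega_c^2+\kappa^2)\approx4\eta^2/\xi_c$. As in Ref. [5], we select the steady state of lowest energy, and we call it the ground state.

We take $g\equiv g_{\downarrow\downarrow}\le g_{\uparrow\uparrow}$ and $\delta g=g_{\uparrow\downarrow}+\sqrt{gg_{\uparrow\uparrow}}<0$. With $R=\sqrt{g/g_{\uparrow\uparrow}}$,

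$$
f=\frac g2\Big(n_\downarrow-\frac{n_\uparrow}{R}\Big)^2+\delta g\,n_\uparrow n_\downarrow+\frac{8m^{3/2}}{15\pi^2\hbar^3}\lambda_+^{5/2}, \tag{2}
$$

where $\lambda_+$ is the larger eigenvalue of the matrix $g_{ij}\sqrt{n_in_j}$. The last term is the Lee-Huang-Yang energy used for the critical field in Ref. [5].

Define

$$
p=\frac{R}{1+R},\qquad q=1-p,\qquad c=q-p\ge0,\qquad \sigma=2\sqrt{pq}.
$$

At the droplet composition $n_\uparrow=p\rho$, the energy per atom $f/\rho$ has its minimum $-b$ at a density $n_d$, with $b=|\delta g|pq\,n_d/3$. Our order parameter is $s=|S|/(\sigma N)$. The cavity amplitude is $|\alpha|\approx s\sigma\eta/\xi_c$, and the induced Rabi coupling is $\Omega=\sigma\Lambda s/2$. The linear law of Ref. [5] corresponds to $s=1$.

We consider a box of side $L$, or a harmonic trap with frequencies proportional to $1/L$, and let $L\to\infty$ with $N\propto L^3$. The fully polarized gas has energy density $f_0(\rho)=f(0,\rho)$ and pressure $P_0(\mu)=\max_\rho[\mu\rho-f_0(\rho)]$. We denote its chemical potential by $\mu_0$, its peak density by $n_0$, and its volume by $\mathcal V$, and we set $E_0=gn_0$.

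*Critical Zeeman field.—* Converting the whole polarized gas to liquid releases an interaction energy $b+E_0/2$ per atom. This gives the estimate $2pm_z^c=b+E_0/2$ of Ref. [5]. However, the first atoms to leave the gas release its chemical potential, which is about $E_0$. A small droplet therefore forms at a larger field. The tangent construction suggests the value

$$
h_*\equiv2m_z^*=\sup_{n_\uparrow>0,\ n_\downarrow\ge0}\frac{\mu_0\rho-P_0(\mu_0)-f(n_\uparrow,n_\downarrow)}{n_\uparrow}. \tag{3}
$$

This value remains exact over a finite range of pumping strengths. Proofs of this and the later results are in the Supplemental Material.

**Result 1.** *Assume $h_*>\mu_0+|g_{\uparrow\downarrow}|n_0$. In both geometries:*

*(a) If $h<h_*$, then $s>0$ for every $\Lambda>0$.*

*(b) There is $\Lambda_0>0$ such that, for every $\Lambda<\Lambda_0$, one has $s=0$ for all $h\ge h_*$, and $s\to0$ as $h\uparrow h_*$.*

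*Independently of this assumption, if $n_0\le n_d$ then*

$$
m_z^*\ \ge\ m_z^c+\frac{E_0}{4p}\Big(1-\frac{n_0}{n_d}\Big). \tag{4}
$$

The superradiant threshold thus jumps from zero to at least $\Lambda_0$ at $m_z^*$.

For $^{39}$K, Ref. [5] takes $(a_{\uparrow\uparrow},a_{\downarrow\downarrow},a_{\uparrow\downarrow})=(74.98,\,33.5,\,-53.14)a_0$, $n_0=1.3\times10^{19}\,\mathrm m^{-3}$ and $\xi_c=4E_0$. These give $p=0.401$, $b=0.415E_0$, $n_d\approx57n_0$ and $\Lambda\approx\eta^2/E_0$, and they reproduce $m_z^c=1.14E_0$. Equation (4) gives $m_z^*\ge1.75E_0$. The assumption of Result 1 holds, since $h_*\ge3.5E_0$ while $\mu_0+|g_{\uparrow\downarrow}|n_0\approx2.6E_0$.

*Solution with coexisting phases.—* The large value of $n_d/n_0$ motivates the limit $|\delta g|/g\to0$ at fixed $R$, $b/E_0$, $h/E_0$ and $\Lambda/E_0$, taken after $L\to\infty$. We work in this dense-liquid limit from now on. The liquid holds a fraction $x$ of the atoms in a vanishing fraction of the volume, and Eq. (1) reduces to

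$$
E=\int\Big[V\rho+hn_\uparrow+\frac g2\Big(n_\downarrow-\frac{n_\uparrow}R\Big)^2\Big]+xN(ph-b)-\frac{\Lambda S^2}{4N}. \tag{5}
$$

The densities now describe only the gas, with $\int\rho=(1-x)N$ and $S=2\int\sqrt{n_\uparrow n_\downarrow}+\sigma xN$. In this limit $\mu_0=E_0$, and the critical field is $h_*=(E_0+b)/p$.

We assume $\Lambda>0$ and $h\ge c\Lambda$ throughout. For the $^{39}$K parameters, the latter is the mild restriction $m_z\ge0.1\eta^2/E_0$. Introduce

$$
B=\beta+V,\qquad w=\sqrt{1+\sigma^2\Lambda s/B},\qquad Q(w)=w^2+2cw+1,
$$

$$
\varphi=ph-\frac{B}{4q}\big[c(w^2+1)+2w\big]=ph-pc\Lambda s-\frac{B(c+w)}{2q}, \tag{6}
$$

and write $\varphi_+=\max(\varphi,0)$. The parameter $\beta$ encodes the chemical potential through $\mu=ph-\beta-\sigma\Omega$.

**Result 2.** *The ground-state energy per atom of Eq. (5) is $\min_{0\le s\le1}\max_{\beta\ge b}G(s,\beta)$, where*

$$
G(s,\beta)=ph-\beta+pq\Lambda(s^2-2s)-\frac1{2gN}\int\varphi_+^2 . \tag{7}
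$$

*Each minimizing $s$ determines exactly one ground state. Its gas densities are*

$$
n_\downarrow=\frac{\varphi_+(w+1)^2}{4gw},\qquad n_\uparrow=R\,\frac{\varphi_+(w-1)^2}{4gw}. \tag{8}
$$

*It has $\beta=b$ whenever $x>0$, and it satisfies*

$$
T\equiv s-1+\frac1{2qgN}\int\varphi_+\Big(c+\frac1w\Big)=0. \tag{9}
$$

*At most one ground state has $0<x<1$, and it can occur only for $h>h_e$, where*

$$
h_e=c\Lambda+\frac2{\sigma^2}\Big[cb+\sqrt{b^2+\sigma^2\Lambda b}\,\Big]. \tag{10}
$$

*The value $s=1$ is reached only by the pure liquid, which can occur only for $h\le h_e$.*

The key fact is that $T$ is convex in $s$ at $\beta=b$. This lets us draw conclusions about the global minimum from local stability conditions.

*Phase diagram in a box.—* Two more curves are needed. The pure liquid and the best uniform gas have equal energies at

$$
h_0=c\Lambda+\min_{0<d\le p}\Big[\frac bd+\Big(\Lambda+\frac{E_0}{2p^2}\Big)d\Big]. \tag{11}
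$$

This is the gas-liquid line of Ref. [5] in the present limit. The gas becomes saturated with respect to a small droplet at

$$
h_b=\frac{4qE_0w_b}{pQ(w_b)}+\frac b{\sigma^2}\big[c(w_b^2+1)+2w_b\big]. \tag{12}
$$

Here $w_b=1$ for $\Lambda\le b/p$, so that $h_b=h_*$. For $\Lambda>b/p$ we take $w_b=\sigma\sqrt{\Lambda/b-1}-c$, which solves $bQ(w_b)=\sigma^2\Lambda$.

**Result 3.** *In a box, there are fields $h_1\ge h_2=\min(h_e,h_0)$ such that the ground state is a gas for $h>h_1$, a gas-liquid mixture for $h_2<h<h_1$, and a pure liquid for $h<h_2$.*

*(a) If $h_0\le h_e$, then $h_1=h_2$ and there is a direct first-order transition. If $h_e<h_0$, then $h_1>h_2$ and the transition at $h_2$ is continuous.*

*(b) The transition at $h_1$ is continuous if and only if either*

$$
\Lambda\le\Lambda_t=\Big(\frac pb+\frac{2pq}{E_0}\Big)^{-1}, \tag{13}
$$

*or $\Lambda>b/p$ and*

$$
b\,Q(w_b)(1+cw_b)^2\le8q^2E_0(w_b^2-1). \tag{14}
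$$

*In these cases $h_1=h_b$. In all other cases both $x$ and $|\alpha|$ jump at $h_1$.*

On the first-order segments, $h_1$ follows by equating the gas energy to the coexistence energy from Eqs. (7) and (9). In a box, Eq. (9) is then a cubic equation for $w$.

By Descartes' rule of signs, Eq. (14) holds on at most one interval. For $^{39}$K this is $1.33\le w_b\le7.66$, or $1.42\le\Lambda/E_0\le27.1$. For $b\le E_0/2$, the condition $h_e<h_0$ reduces to $b\,(1+c\sqrt{1+\sigma^2\Lambda/b}\,)^2<8q^2E_0$, which here means $\Lambda<28.7E_0$. Evaluating these formulas gives the following sequence.

| $\eta/E_0$ | How the liquid appears as $m_z$ decreases |
|---|---|
| 0 to 0.83 | continuously, at $m_z=1.77E_0$ |
| 0.83 to 1.19 | by a jump into coexistence |
| 1.19 to 5.2 | continuously, at $m_z=h_b/2$ |
| 5.2 to 5.4 | by a jump into coexistence |
| above 5.4 | by a jump into the pure liquid |

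The onset line therefore has three tricritical points.

*Phase boundaries in a harmonic trap.—* In a trap, the composition of the gas varies with position, as in Eq. (8). Define

$$
\chi=\frac p{gN}\int\frac{(\mu_0-V)_+}{b+V},\qquad \frac1{\Lambda_t}=\chi+\frac{2pq\,\mathcal V}{gN}. \tag{15}
$$

The first term in $1/\Lambda_t$ is the spin response of the gas at $h_*$, and the second comes from atom transfer to the liquid. For $V=0$ this is Eq. (13). In a harmonic trap, with $z=b/\mu_0$,

$$
\frac1{\Lambda_t}=\frac{5p}{\mu_0}\Big[1+q+\frac32z-\frac32(1+z)\sqrt z\,\arctan\frac1{\sqrt z}\Big]. \tag{16}
$$

**Result 4.** *The following hold in a harmonic trap, and also in a box.*

*(a) For $\Lambda\le\Lambda_t$, superradiance and the liquid appear together and continuously at $h=h_*$. For $\Lambda<\Lambda_t$ and $h\uparrow h_*$,*

$$
s\simeq\frac{p\mathcal V}{gN}\,\frac{h_*-h}{1-\Lambda/\Lambda_t}. \tag{17}
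$$

*At $\Lambda=\Lambda_t$, instead, $s\propto(h_*-h)^{1/2}$ to leading order.*

*(b) For $\Lambda_t<\Lambda<1/\chi$, superradiance sets in with a jump, at a field above $h_*$.*

*(c) If $\mu_0\le4b$, then throughout the region $c\Lambda\le h<h_*$ the ground state is unique, contains liquid, and depends continuously on $h$ and $\Lambda$. It is a pure liquid exactly when $h\le h_e$. As $\Lambda\to0$,*

$$
s,\ x\ \longrightarrow\ 1-\Big[\frac{(ph-b)_+}{\mu_0}\Big]^{\gamma}, \tag{18}
$$

*with $\gamma=5/2$ in the trap and $\gamma=1$ in the box.*

For $^{39}$K at the peak density above, the tricritical point in the trap is at $m_z=1.77E_0$ and $\eta=0.76E_0$. The condition $\mu_0\le4b$ holds.

As an example, take $m_z=1.6E_0$, where Ref. [5] finds a finite superradiant threshold followed by a jump. In the present limit neither occurs. The liquid is present at arbitrarily weak pumping, and the gas disappears continuously at $\eta\approx1.73E_0$. By Eq. (18), the initial slope of $|\alpha|$ against $\eta$, divided by its slope in the pure liquid, equals the liquid fraction at vanishing pump.

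*Discussion.—* These results concern global minima of Eq. (1) in the thermodynamic limit. Result 1 holds at finite $\delta g$. Results 2–4 are exact as $|\delta g|/g\to0$, so their numerical values are leading-order values for $^{39}$K, where $|\delta g|/g=0.09$. We have omitted the dependence of the Lee-Huang-Yang term on $\Omega$ [4,5]. In the liquid it is governed by $\Omega/(gn_d)$, which vanishes in the same limit. We do not address nucleation times.

The trapped numerics of Ref. [5] give a critical field of $1.13E_0$ at $N=2.95\times10^5$. A rough estimate, which is not part of the proved results, reconciles this with our value. With the surface tension of Ref. [1], a droplet containing all these atoms has a surface energy of about $0.63b$ per atom. Transferring a fraction $x$ of the atoms is then favorable when

$$
ph<\frac{5\mu_0}{7}\,\frac{1-(1-x)^{7/5}}{x}+b-0.63\,b\,x^{-1/3}.
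$$

Their trap has $\mu_0\approx0.95E_0$, for which the best choice is $x\approx0.5$ and the critical field is about $1.16E_0$. This suggests that their agreement with $m_z^c$ arises because surface energy offsets the gain from coexistence. The estimated shift and jump decay only as $N^{-1/4}$, as in classical droplet condensation [6].

Replacing a cavity by a self-consistent field is standard [7]. Tricritical points are known for spin systems in cavities [8,9], and Hörmann has used the shape of the matter response to limit the number of stationary states [9], in the same spirit as our convexity argument. Here the additional ingredient is atom-number conservation across two phases. It fixes the superradiant boundary at the zero-pump coexistence field, and it makes $|\alpha|$ grow linearly from that boundary, whereas an ordinary Dicke transition has a square-root onset. It would be interesting to look for the same behavior in droplets bound by the cavity itself [10].

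**References**

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] C. R. Cabrera *et al.*, Science **359**, 301 (2018); G. Semeghini *et al.*, Phys. Rev. Lett. **120**, 235301 (2018).

[3] L. He, H. Li, W. Yi, and Z.-Q. Yu, *Quantum Criticality of Liquid-Gas Transition in a Binary Bose Mixture*, arXiv:2209.13559.

[4] Q. Gu and X. Cui, Phys. Rev. A **107**, L031303 (2023).

[5] F. Zhang, H. Li, and W. Yi, *Cavity-Mediated Gas-Liquid Transition*, arXiv:2506.08830.

[6] M. Biskup, L. Chayes, and R. Kotecký, *On the formation/dissolution of equilibrium droplets*, arXiv:math-ph/0207012.

[7] K. Hepp and E. H. Lieb, Ann. Phys. (N.Y.) **76**, 360 (1973); J. Román-Roche and D. Zueco, SciPost Phys. Lect. Notes **50** (2022).

[8] S. Gammelmark and K. Mølmer, New J. Phys. **13**, 053035 (2011).

[9] M. Hörmann, *Folds of one curve: the superradiant phase diagram of Dicke models with interacting matter*, arXiv:2606.26081.

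[10] L. Mixa, M. Radonjić, A. Pelster, and M. Thorwart, Phys. Rev. Research **7**, 033216 (2025).

---

# Supplemental Material

We prove Results 1–4 and derive the dense-liquid limit.

## S1. Thermodynamic Limit and Critical Field

The gradient term in Eq. (1) is nonnegative, and it is $O(L)=o(N)$ for smooth trial profiles scaled with $L$. The ground-state energy per atom therefore converges to its infimum without that term. The polarized gas has energy

$$
E_{\rm I}=\mu_0N-\int P_0(\mu_0-V).
$$

Replacing $\Psi_i$ by $|\Psi_i|$ shows that a ground state with $\Lambda>0$ has $|S|=2\int\sqrt{n_\uparrow n_\downarrow}$. Since the matrix $g_{ij}\sqrt{n_in_j}$ has nonpositive determinant, $\lambda_+\ge g_{\uparrow\uparrow}n_\uparrow+gn_\downarrow\ge g\rho$. Hence

$$
f\ge f_0(\rho)-(g+|g_{\uparrow\downarrow}|)n_\uparrow n_\downarrow,\qquad f\ge f_0(n_\downarrow)-|g_{\uparrow\downarrow}|n_\uparrow n_\downarrow. \tag{S1}
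$$

*Proof of Result 1(a).* For $h<h_*$, some pair of densities has $W=f+hn_\uparrow-\mu_0\rho+P_0(\mu_0)<0$. Insert this pair in a central ball of volume $v$, where $v/\mathcal V$ is small and fixed. Rescale the remaining gas to conserve $N$. The energy without the cavity term changes by $vW+o(v)$. The ground state therefore lies below $E_{\rm I}$ by an amount of order $N$.

The first inequality in Eq. (S1) gives

$$
E\ge E_{\rm I}-(g+|g_{\uparrow\downarrow}|)\int n_\uparrow n_\downarrow-\frac{\Lambda S^2}{4N}.
$$

By Hölder's inequality,

$$
\int n_\uparrow n_\downarrow\le\Big(\int\sqrt{n_\uparrow n_\downarrow}\Big)^{1/3}\Big(\int\rho^{5/2}\Big)^{2/3}.
$$

A ground state has $\int\rho^{5/2}=O(N)$, because $f\ge C_1\rho^{5/2}-C_2\rho$ with $C_1>0$. If $S=o(N)$ along a subsequence, then $E\ge E_{\rm I}-o(N)$, a contradiction.

*Proof of Result 1(b).* Choose $n_1>n_0$ with $\Delta=h_*-\mu_0-|g_{\uparrow\downarrow}|n_1>0$, and set $\theta=1-n_0/n_1$. We claim that, for $h\ge h_*$ and $\tau\ge\Omega/\theta$,

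$$
f+hn_\uparrow-2\Omega\sqrt{n_\uparrow n_\downarrow}-(\mu_0-\tau)\rho\ \ge\ -P_0(\mu_0-\tau+\Omega^2/\Delta). \tag{S2}
$$

If $n_\downarrow\ge n_1$, Eq. (3) bounds the left side below by

$$
-P_0(\mu_0)+(\tau-\Omega)\rho\ \ge\ -P_0(\mu_0)+\tau n_0\ \ge\ -P_0(\mu_0-\tau).
$$

The last step uses convexity of $P_0$. The claim follows because $P_0$ is nondecreasing.

If $n_\downarrow<n_1$, use the second inequality in Eq. (S1), together with $\Delta n_\uparrow-2\Omega\sqrt{n_\uparrow n_\downarrow}\ge-\Omega^2n_\downarrow/\Delta$. The left side is then at least $f_0(n_\downarrow)-(\mu_0-\tau+\Omega^2/\Delta)n_\downarrow$. This proves Eq. (S2).

The cavity energy of any state equals $N\Omega^2/\Lambda-\Omega|S|$ with $\Omega=\Lambda|S|/(2N)$. Integrate Eq. (S2) with $\tau=V+\Omega/\theta+\Omega^2/\Delta$. Since $P_0''\le1/g$,

$$
\int P_0(\mu_0-V-\Omega/\theta)\le\int P_0(\mu_0-V)-\frac{N\Omega}{\theta}+\frac{\mathcal V\Omega^2}{2g\theta^2}.
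$$

We obtain

$$
E-E_{\rm I}\ge N\Omega^2\Big(\frac1\Lambda-\frac1{\Lambda_0}\Big)-N(h_*-h)_+,\qquad \frac1{\Lambda_0}=\frac1\Delta+\frac{\mathcal V}{2gN\theta^2}.
$$

The last term extends the bound to $h<h_*$, using $\int n_\uparrow\le N$. A ground state has $E\le E_{\rm I}+o(N)$, so both assertions follow.

*Proof of Eq. (4).* Inserting $(pn_d,qn_d)$ in Eq. (3) gives

$$
ph_*\ge b+\mu_0-\frac{P_0(\mu_0)}{n_d}=b+\frac{f_0(n_0)}{n_0}+P_0(\mu_0)\Big(\frac1{n_0}-\frac1{n_d}\Big).
$$

Both $f_0(n_0)$ and $P_0(\mu_0)$ are at least $gn_0^2/2$, which gives Eq. (4). ∎

## S2. Solution of the Dense-Liquid Model

*Decoupling.* Treat $s\ge0$ as a free parameter, with $\Omega=\sigma\Lambda s/2$. Then

$$
-\frac{\Lambda S^2}{4N}\le Npq\Lambda s^2-\Omega S,
$$

with equality exactly when $s=S/(\sigma N)$. Let $e(s)$ be the minimum of Eq. (5), per atom, with its cavity term replaced by the right side. The minimizers of $e$ are precisely the order parameters of ground states.

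Let $y$ be the total spin-up fraction, including the liquid. The Cauchy-Schwarz inequality gives $S^2\le4N^2y(1-y)$, so

$$
E/N\ge hy-b-\Lambda y(1-y).
$$

The right side is strictly convex in $y$. At $y=p$ it equals the pure-liquid energy and has slope $h-c\Lambda\ge0$. Ground states therefore have $y\le p\le1/2$, and hence $s\le1$.

*Pressure of the gas.* Put $\ell=n_\downarrow-n_\uparrow/R$ and $\nu=\mu-V=ph-B-\sigma\Omega$. Using $\sigma\Omega=B(w^2-1)/2$ and comparing coefficients, one finds

$$
hn_\uparrow-\nu\rho-2\Omega\sqrt{n_\uparrow n_\downarrow}=-\varphi\ell+\frac B4\Big[(w+1)\sqrt{\frac{n_\uparrow}p}-(w-1)\sqrt{\frac{n_\downarrow}q}\Big]^2. \tag{S3}
$$

The identity also holds with $w\to-w$, which replaces $\varphi$ by

$$
\tilde\varphi=p(h-c\Lambda s)+\frac{B(w-c)}{2q}>\varphi .
$$

Add $g\ell^2/2$ to Eq. (S3) and call the minimum over densities $-P$. There are three cases.

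- If $\varphi>0$, the minimum requires $g\ell=\varphi$ and a vanishing square. This gives Eq. (8) and $P=\varphi^2/(2g)$.
- If $\tilde\varphi<0$, the second identity similarly gives $P=\tilde\varphi^2/(2g)$. This case is excluded when $s\le1$.
- If $\varphi\le0\le\tilde\varphi$, a convex combination of the identities shows that the left side of Eq. (S3) is nonnegative. It equals $B\rho$ when $\ell=0$, so the vacuum is the only minimizer.

In each case the minimizer is unique.

*Atom number.* An atom in the liquid has energy $ph-b-\sigma\Omega=\mu+\beta-b$. For every $\beta\ge b$, therefore,

$$
e(s)\ge pq\Lambda s^2+\mu-\frac1N\int P. \tag{S4}
$$

For $s\le1$ the right side is $G(s,\beta)$. It is concave in $\mu$, tends to $-\infty$ as $\mu\to-\infty$, and has derivative $1-N_{\rm gas}/N$. At its maximum, either $N_{\rm gas}=N$, or $\beta=b$ and $N_{\rm gas}<N$. In the second case we place the remaining atoms in the liquid. Both cases attain equality in Eq. (S4), and equality fixes the state. This proves Eqs. (7) and (8).

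From Eq. (8), a ground state satisfies

$$
1-x=\frac1{gN}\int\frac{\varphi_+Q}{4qw},\qquad s=x+\frac1{gN}\int\frac{\varphi_+(w^2-1)}{4qw}. \tag{S5}
$$

Eliminating $x$ gives Eq. (9). In particular, $s=1$ exactly when no gas is present.

*Convexity.* Let $T(s)$ and $x(s)$ denote the expressions in Eq. (9) and the first of Eqs. (S5), evaluated at $\beta=b$. Since $\partial_s\varphi=-p\Lambda(c+1/w)$,

$$
\partial_sG(s,b)=2pq\Lambda\,T(s),\qquad e(s)\ge G(s,b), \tag{S6}
$$

with equality in the second relation whenever $x(s)\ge0$.

The function $w(s)$ is increasing and strictly concave. Thus $\varphi_+$ and $c+1/w$ are both nonnegative, nonincreasing and convex, and so is their product. Hence $T$ is convex, and it is strictly convex where gas is present.

Call $s$ a *stable root* if gas is present, $T(s)=0$, and $T'(s)\ge0$. Then $s<1$, and $T>0$ on $(s,1]$. It follows that there is at most one stable root, and that its existence implies $T(1)>0$.

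A ground state with $0<x<1$ has $0<s<1$, and $e=G(\cdot,b)$ near this $s$. It is therefore a stable root. A pure-liquid ground state requires $T(1)=0$. Finally, $T(1)>0$ exactly when $\varphi>0$ at $s=1$ and $V=0$, which is the condition $h>h_e$. This proves Result 2. ∎

We record two further facts. First, $y$ is nonincreasing in $h$, as follows by adding the variational inequalities for ground states at two fields. Second, limits of ground states are ground states, since $e$ is continuous in $s\in[0,1]$ and in the parameters. The ground state is therefore continuous wherever it is unique.

## S3. Derivation of the Dense-Liquid Limit

With the local composition $t=n_\uparrow/\rho$, write

$$
\frac f\rho=\frac g2\rho\Big(1-\frac tp\Big)^2+u,\qquad u=-|\delta g|\,t(1-t)\rho+\Gamma(t)\rho^{3/2}.
$$

Minimizing $u$ over $\rho$ gives $-b(t)$, where

$$
b(t)=b\,\Big[\frac{t(1-t)}{pq}\Big]^3\Big[\frac{\Gamma(p)}{\Gamma(t)}\Big]^2 .
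$$

Use units $n_0=g=1$ and let $\delta=|\delta g|\to0$ at fixed $b$. Then $n_d\propto\delta^{-1}$ and $\Gamma=O(\delta^{3/2})$. Thus $u\to0$ uniformly at bounded density, while the functions $b(t)$ remain bounded and equicontinuous.

For the upper bound, take a ground state of Eq. (5) and place its liquid in a central ball at density $n_d$. The ball occupies a fraction $O(\delta)$ of the cloud. Its potential energy per atom and the cost of redistributing the displaced gas vanish with $\delta$.

For the lower bound, fix $\zeta>0$, and let $0\le\Omega\le\Lambda/2$ and $\nu\le ph-b-\sigma\Omega-\zeta$. The local grand energy per atom is

$$
ht-2\Omega\sqrt{t(1-t)}-\nu+\frac\rho2\Big(1-\frac tp\Big)^2+u.
$$

Since $u\ge-b(t)$, this is positive in a neighborhood of $t=p$ that does not depend on $\delta$. Outside that neighborhood it is positive once $\rho$ exceeds a bound independent of $\delta$. The pressure is therefore attained at bounded density and converges uniformly to $P$. Both pressures vanish for sufficiently negative $\nu$.

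Now apply the bound (S4) to Eq. (1), using its own pressure and increasing the optimal $\beta$ by $\zeta$. In the limit this loses at most $\zeta$ per atom. Letting $\zeta\to0$ proves convergence of the ground-state energies.

These energies are concave in $\Lambda$, with slope $-pq\,s^2$ per atom. Hence $s$ also converges wherever Eq. (5) has a unique ground state. ∎

## S4. Phase Boundaries in a Box

*Ordering of the phases.* The liquid has $\ell=0$, so a ground state has $\varphi_+=E_0(1-y/p)$. When gas is present, Eq. (S5) and the definition of $w$ read

$$
1-x=\frac{\varphi Q}{4qE_0w},\qquad s=x+(1-x)\frac{w^2-1}{Q},\qquad \sigma^2\Lambda s=\beta(w^2-1). \tag{S7}
$$

Set $\varphi_b=4qE_0w_b/Q(w_b)$, and note that $w/Q(w)$ strictly decreases for $w\ge1$.

If $x=0$, then either $w=1$ or $Q=\sigma^2\Lambda/\beta\le\sigma^2\Lambda/b$. Thus $w\le w_b$ and $\varphi\ge\varphi_b$. If $0<x<1$, then $\beta=b$ and $s>(w^2-1)/Q$. This forces $w>1$ and $Q>\sigma^2\Lambda/b$, so $w>w_b$ and $0<\varphi<\varphi_b$. The pure liquid has $\varphi_+=0$.

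Since $\varphi_+$ is nondecreasing in $h$, the phases occur in the stated order.

*Proof of Result 3(a).* Measured from $ph-pq\Lambda$, the pure liquid has energy $-b$ per atom. A uniform gas with $d=p-y$ has energy

$$
-(h-c\Lambda)d+\Big(\Lambda+\frac{E_0}{2p^2}\Big)d^2. \tag{S8}
$$

Comparing the two gives Eq. (11).

For $h<\min(h_e,h_0)$, coexistence is excluded and the liquid has lower energy than the gas. For $h>h_e$ or $h>h_0$, the pure liquid is not a ground state. Thus $h_2=\min(h_e,h_0)$.

If $h_0\le h_e$, both pure phases are ground states at $h_0$, so $h_1=h_2$. If $h_e<h_0$, then $h_1\ge h_0>h_2$. The pure liquid is then the only ground state at $h_e$, so the transition there is continuous.

*Proof of Result 3(b).* At $h=h_b$ and $\beta=b$, the point $s_b=(w_b^2-1)/Q(w_b)$ has $w=w_b$, $\varphi=\varphi_b$, $x=0$ and $T=0$. This gas minimizes Eq. (S8). Indeed, for $w_b>1$ it is the stationary point, with $d=\sigma^2w_b/Q(w_b)$. For $w_b=1$ it is the endpoint $d=p$, where the slope is $\Lambda-b/p\le0$.

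Differentiating Eq. (9) gives

$$
T'(s_b)=1-\frac{p\Lambda(1+cw_b)^2}{2qE_0w_b^2}-\frac{\sigma^2\Lambda}{bQ(w_b)w_b^2}. \tag{S9}
$$

The inequality $T'(s_b)\ge0$ is Eq. (13) when $w_b=1$, and Eq. (14) when $w_b>1$.

Suppose it holds. Then $s_b$ is the only stable root, and $T(1)>0$. No ground state at $h_b$ contains liquid, so this gas is the unique ground state. For $h<h_b$, monotonicity gives $\varphi_+\le\varphi_b$. A gas ground state would then need $\varphi=\varphi_b$ and $w=w_b$. Equation (6) with $\beta\ge b$ would imply $h\ge h_b$, a contradiction. Hence $h_1=h_b$, and the transition is continuous.

Conversely, suppose $x\to0$ along some sequence $h\uparrow h_1$. The corresponding ground states are eventually stable roots with $w>w_b$. Their limit satisfies Eq. (S7) with $x=0$ and $\beta=b$, and it has $T'\ge0$. This forces $w=w_b$ and $h_1=h_b$, so the inequality holds.

If the inequality fails, there are therefore ground states at $h_1$ with $x>0$ and with $x=0$. Their values of $s$ differ, because $s$ determines the state. ∎

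## S5. Phase Boundaries in a Trap

At $s=0$ and $\beta=b$, we have $\varphi=ph-b-V$, $\partial_s\varphi=-2pq\Lambda$ and $\partial_s(1/w)=-2pq\Lambda/B$. The cloud edge is a simple zero of $\varphi$, so $T$ and $x$ are smooth near $(s,h)=(0,h_*)$.

Let $a=p\mathcal V(h_*-h)/(gN)$. Expanding gives

$$
T=-a+\Big(1-\frac\Lambda{\Lambda_t}\Big)s+Ks^2+O(a^2+|a|s+s^3),
$$

$$
x=a+\frac{2pq\Lambda\mathcal V}{gN}\,s+O(a^2+s^2). \tag{S10}
$$

Here $K>0$, since $\varphi\,(c+1/w)$ has a positive second derivative inside the cloud and the edge contribution is nonnegative. Inside the cloud $b+V\le ph_*$, so $\Lambda_t<1/\chi\le h_*$. The condition $h\ge c\Lambda$ therefore holds near and above $h_*$ in parts (a) and (b).

For a harmonic trap, $\mathcal V/(gN)=5/(2\mu_0)$ and

$$
\chi=\frac{15p}{2\mu_0}\int_0^1\frac{r^2(1-r^2)}{z+r^2}\,dr=\frac{15p}{2\mu_0}\Big[\frac23+z-(1+z)\sqrt z\arctan\frac1{\sqrt z}\Big].
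$$

This gives Eq. (16).

*Proof of Result 4(a).* At $h=h_*$ and $\Lambda\le\Lambda_t$, the point $s=0$ is a stable root, so $T>0$ on $(0,1]$. By Eq. (S6),

$$
e(s)\ge G(s,b)>G(0,b)=e(0)\qquad\text{for }s>0.
$$

The polarized gas is thus the unique ground state at $h_*$. By monotonicity of $y$, it remains so at all larger fields.

For $h$ slightly below $h_*$, we have $T(0)<0$. By convexity $T$ has a single zero, which minimizes $G(\cdot,b)$. Equation (S10) shows that this zero is small and has $x>0$. It therefore also minimizes $e$. Solving Eq. (S10) gives Eq. (17) for $\Lambda<\Lambda_t$, and $s\simeq\sqrt{a/K}$ for $\Lambda=\Lambda_t$.

*Proof of Result 4(b).* At $h=h_*$, Eq. (S10) gives $T<0$ and $x>0$ for small $s>0$. Hence $e(s)<e(0)$, and the polarized gas is not a ground state. It is a ground state for $h\ge h_*+\Lambda$, because the cavity gains at most $\Lambda y$ per atom. Let $h'>h_*$ be the smallest field at which it is a ground state.

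For $h$ near $h'$ and small $s$, the choice $\mu=\mu_0$ is allowed in Eq. (S4). It gives

$$
\varphi=\mu_0-V+\frac{p\,\Omega^2}{ph-\mu_0+V}+O(\Omega^3),
$$

and therefore

$$
e(s)\ge e(0)+\Omega^2\Big(\frac1\Lambda-\chi\Big)+O(\Omega^3),
$$

uniformly in $h$ near $h'$. No ground state near $h'$ can have arbitrarily small positive $s$. Just below $h'$, the value $s=0$ would give the polarized gas, which is not a ground state. Thus $s$ jumps at $h'$.

*Proof of Result 4(c).* Set $\beta=b$ and $\varphi_0=ph-B<\mu_0\le4B$. Equation (6) gives

$$
\varphi\le\varphi_0-B(w-1)\le B(5-w).
$$

Since $(5-w)(w-1)\le2w\le4qw$, we have $\varphi(w-1)\le4qwB$. Wherever $\varphi>0$, it follows that

$$
g\rho=\varphi+\frac{\varphi(w-1)^2}{4qw}\le\varphi+B(w-1)\le\varphi_0 .
$$

Consequently $x(s)\ge x(0)>0$, and $e=G(\cdot,b)$ on all of $[0,1]$.

The convex function $T$ satisfies $T(0)=-x(0)<0$ and $T(1)\ge0$. It has exactly one zero, which is the unique minimizer of $e$. Continuity in $h$ and $\Lambda$ follows from uniqueness. The zero lies at $s=1$ exactly when $h\le h_e$.

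Finally, as $\Lambda\to0$ we have $w\to1$, so $T(s)\to s-x(0)$ and $x(s)\to x(0)$ uniformly. Here

$$
x(0)=1-\frac1{gN}\int(ph-b-V)_+ .
$$

Evaluating this integral in the two geometries gives Eq. (18). ∎
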